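\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Local models of Shimura varieties with complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\Z{{\mathbf Z}}
\def\e{\varepsilon}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $G$ be a reductive group over a $p$-adic field, $\mu$ a minuscule cocharacter and $K$ a parahoric subgroup. The {\em local model} of $(G,\mu,K)$ is a flat projective scheme over a $p$-adic ring of integers whose generic fibre is the flag variety of $\mu$ (cf. [PZh], [HPR]). It describes, \'etale locally, the integral models of Shimura varieties with level $K$ at $p$ (cf. [KP]).

For odd $p$ and tamely ramified $G$, local models are normal and Cohen--Macaulay ([PZh], [He], [HR 1]). He, Pappas and Rapoport [HPR] determined, for absolutely simple groups, those which are smooth or semi-stable. Less is known between these two extremes. Peng [Pe] has recently treated the Gorenstein property for $GL_n$. Equations have been written down in a number of cases, for instance in [CN], [dJ], [G 1], [G 2] and [PZa].

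In this article we determine which local models are locally complete intersections (lci, for short). We assume that $p$ is odd and that $G$ splits over an unramified extension. The Dynkin type, the cocharacter and the parahoric subgroup are arbitrary. For an absolutely simple group the answer (Main Theorem) is that only two series and one isolated case have to be added to the smooth and semi-stable models:
\begin{itemize}
\item the odd orthogonal group with the stabilizer of an almost self-dual lattice;
\item the symplectic group with the stabilizer of a lattice of type $(1,\dots,1,p)$;
\item the group $GSp_4$ with Iwahori level.
\end{itemize}
The equations of these three models are known. What is new is that there are no others.

The proof has two parts. We first show that the lci property passes from a local model to the local models of suitable Levi subgroups. This leaves the orthogonal groups and three symplectic configurations of rank at most $4$. In these cases we find quadratic equations at the worst point which cannot belong to a regular sequence. Only a few of the equations are needed, so we never have to know a presentation of the local model at a general level.
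\vspace{0.2cm}

{\bf 1}. We fix notation and state the result.

(1.1) Put $k:=\bar{\mathbf F}_p$, with $p$ odd. Let $H$ be a split reductive group over $k$ whose derived group is simple and simply connected. Let $T$ be a maximal torus, $\Phi$ the root system and $W$ the Weyl group. We number the simple roots $\alpha_i$ and the fundamental coweights $\omega_i$ as in Bourbaki. Let $\mu$ be a non-central minuscule cocharacter of $T$.

A point $x\in X_*(T)_{\mathbf R}$ determines a parahoric subgroup of $H(k((t)))$. We put
$$\Phi_x:=\{\alpha\in\Phi;\ \alpha(x)\in\Z\}.$$
Denote by $v_0=0,v_1,v_2,\dots$ the vertices of the fundamental alcove of the adjoint group. If $x$ lies in the closed alcove, its {\em level} $J$ is the set of those $i$ for which $v_i$ is a vertex of the facet containing $x$. Thus $J=\{0\}$ is a hyperspecial level, and the set of all indices is the Iwahori level.

We call two pairs $(W\mu,x)$ {\em equivalent} if they differ by an automorphism of $\Phi$ and a translation of $x$ by a coweight.

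(1.2) Put $O:=k[[\pi]]$ and $E:=k((\pi))$. Let $\mathcal H_x$ be the Bruhat--Tits group scheme over $k[t]$ which equals $H$ where $t\ne0$ and is the parahoric group scheme of $x$ at $t=0$. Let $Gr_x$ be the ind-scheme over $O$ classifying $\mathcal H_x$-torsors on the $t$-line together with a trivialization outside $t=\pi$. Its generic fibre is the affine Grassmannian of $H_E$ in the variable $t-\pi$. Its special fibre is the affine flag variety of $x$. We define
$$M=M(H,\mu,x)\subset Gr_x$$
to be the closure of the orbit $H_E\cdot(t-\pi)^\mu$. It is an integral scheme, flat and projective over $O$.

By Zhu [Zh] (see also [HR 1, Theorem 2.1]) the special fibre of $M$ is reduced and equals the $\mu$-admissible locus. Up to translation, this is a union of Schubert varieties for the derived group of $H$. Its isomorphism class depends only on $\Phi$ and on the equivalence class of $(W\mu,x)$.

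Let $G$ be a $p$-adic group which splits over an unramified extension and has root system $\Phi$, and let $K$ correspond to $x$. By [PZh] and [HPR, Theorem 1.1], the geometric special fibre of the local model of $(G,\mu,K)$ is the same reduced admissible locus. Both models are flat with smooth generic fibre, so each is lci exactly when this special fibre is lci. We may therefore work with $M$.

(1.3) An Iwahori subgroup contained in the parahoric subgroup acts on the special fibre of $M$ through a connected solvable group. It has a unique fixed point $\tau$, called the {\em worst point}. The non-lci locus is closed and stable. By Borel's fixed point theorem, $M$ is lci if and only if it is lci at $\tau$. Note also that the model of Iwahori level maps to the model of any level $J$, and that this map respects the worst points.
\vspace{0.2cm}

{\bf Main Theorem}. {\em Assume that $p$ is odd, that $G$ splits over an unramified extension, that $G_{ad}$ is absolutely simple and that $\mu$ is not central. Then the local model is lci if and only if $(\Phi,\mu,J)$ is equivalent to one of the following.}

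(i) {\em Any $\Phi$ and $\mu$, with $J=\{0\}$.}

(ii) {\em A triple in the table}
$$\begin{array}{l|l|l}
\Phi&\mu&J\\ \hline
A_{n-1}\ (n\ge2)&\omega_1&\mbox{arbitrary}\\
A_{n-1}\ (n\ge4)&\omega_r\ (2\le r\le n-2)&\{0,1\}\\
B_n\ (n\ge3)&\omega_1&\{0,n\}\\
C_n\ (n\ge2)&\omega_n&\{0,1\}\\
D_n\ (n\ge4)&\omega_1&\{0,n\}\\
D_n\ (n\ge5)&\omega_n&\{0,1\}
\end{array}$$

(iii) {\em $(B_n,\omega_1,\{n\})$ with $n\ge3$, or $(C_n,\omega_n,\{1\})$ with $n\ge2$, or $(C_2,\omega_2,\{0,1,2\})$.}
\vspace{0.2cm}

The models in (i) are smooth. Those in (ii) are semi-stable by [HPR, Theorems 1.3 and 5.6].
\vspace{0.2cm}

{\bf 2}. We prepare the two tools of the proof. The lemmas in (2.1) and (2.3) are standard commutative algebra, and we include their proofs for convenience.

(2.1) {\bf Lemma}. {\em Let $R=\oplus_{i\ge0}R_i$ be a graded $O$-algebra of finite type. If $R$ is lci, then so is $R_0$.}

{\em Proof}. Write $R=S/I$ with $S=S_0[y_1,\dots,y_m]$, where $S_0$ is a polynomial ring over $O$ in degree $0$, the $y_i$ have positive degrees and $I$ is homogeneous. Let $\mathfrak p$ be a prime of $S_0$ containing $I\cap S_0$, and put $\mathfrak q:=\mathfrak pS+(y_1,\dots,y_m)$.

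We can choose homogeneous minimal generators of $I_{\mathfrak q}$. By assumption they form a regular sequence. Those of degree $0$ then form a regular sequence in $S_{\mathfrak q}$, hence in $(S_0)_{\mathfrak p}$ by faithful flatness. Setting all $y_i=0$, we see that they generate the kernel of $(S_0)_{\mathfrak p}\to(R_0)_{\mathfrak p}$. Q.E.D.
\vspace{0.2cm}

(2.2) Assume that $\mu$ is dominant, and let $\alpha_\mu$ be the simple root with $\langle\alpha_\mu,\mu\rangle=1$. Choose a connected subdiagram of the Dynkin diagram containing $\alpha_\mu$, and let $L\subset H$ be the corresponding Levi subgroup. Its derived group is again simple and simply connected. We compare $H$ with $L$ by a $\mathbf G_m$-action. Such actions on local models were studied by Haines and Richarz [HR 2].

{\bf Proposition}. {\em If $M(H,\mu,x)$ is lci, then $M(L,\mu,wx)$ is lci for every $w\in W$.}

{\em Proof}. By (1.2) we may assume that $w=1$. Take a dominant cocharacter $\chi$ with centralizer $L$. The Bruhat--Tits group scheme $\mathcal L_x$ of $L$ is the centralizer of $\chi$ in $\mathcal H_x$, so it is a closed subgroup scheme (cf. [HR 2]). A closed immersion of group schemes induces a monomorphism of their Grassmannians. As $M(L,\mu,x)$ is proper, it is identified with a closed subscheme $Z\subset M$.

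Let $\mathbf G_m$ act on $M$ through $\chi$. It fixes $Z$ pointwise. A faithful representation of $\mathcal H_x$ embeds $M$ equivariantly in an ordinary Grassmannian over $O$. Hence every point of $Z$ has a stable affine open neighbourhood $U=\mathrm{Spec}\,R$ in $M$.

Let $o$ be the base point of the flag variety $M_E$, so that $Z_E=L\cdot o$. One of the two opposite parabolic subgroups defined by $\chi$, say $P$, has a dense open orbit $P\cdot o$. Replacing $\chi$ by its inverse if necessary, we get a retraction
$$P\cdot o\to Z_E,\qquad y\mapsto\lim_{\lambda\to0}\chi(\lambda)y.$$
In particular, $Z_E$ is open and closed in the fixed locus of $M_E$.

Grade $R$ so that $f(\chi(\lambda)y)=\lambda^if(y)$ for $f\in R_i$. A general point of $U_E$ has its limit in $U_E$. Since $R$ is a domain flat over $O$, it follows that $R_i=0$ for $i<0$. The fixed locus of $U$ is therefore $\mathrm{Spec}\,R_0$. Being a subring of $R$, the ring $R_0$ is a domain flat over $O$. The generic fibre of $\mathrm{Spec}\,R_0$ is thus irreducible, and it contains $Z_E\cap U$ as a non-empty open and closed subset. Hence $Z\cap U=\mathrm{Spec}\,R_0$, and we can apply (2.1). Q.E.D.
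\vspace{0.2cm}

(2.3) Let $(A,\m)$ be the local ring of $M$ at a closed point. Let $Q_1,\dots,Q_s$ be quadratic forms and $l_1,\dots,l_s$ linear forms over $k$ in $N$ variables such that $\sum l_iQ_i=0$. Let $a=(a_1,\dots,a_N)$ be a tuple of elements of $\m$, and denote by $\bar a$ its reduction modulo $\m^2$.

{\bf Lemma}. {\em Assume that $Q_i(a)=0$ for all $i$, that the $Q_i(\bar a)$ are linearly independent in $\mathrm{Sym}^2(\m/\m^2)$, and that $l_i(\bar a)\ne0$ for some $i$. Then $A$ is not a complete intersection.}

{\em Proof}. Write $\hat A=S/I$, where $(S,\n)$ is a power series ring over $k$ and $I\subset\n^2$. Lift $a$ to a tuple $\tilde a$ in $S$. The elements $f_i:=Q_i(\tilde a)$ belong to $I$. They are independent modulo $\n^3$, hence modulo $\n I$, so they are part of a minimal system of generators of $I$.

If $A$ is a complete intersection, the $f_i$ form a regular sequence. The relation $\sum l_i(\tilde a)f_i=0$ then forces $l_i(\tilde a)\in I\subset\n^2$ for every $i$, contrary to the assumption. Q.E.D.
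\vspace{0.2cm}

For example, the lemma applies to the minors of a $2\times3$ matrix of rank one whose entries lie in $\m$ and are independent modulo $\m^2$.
\vspace{0.2cm}

{\bf 3}. In this section $\Phi$ is $B_n$ or $D_n$ with $n\ge3$, and $\mu=\omega_1$. We allow $D_3=A_3$.

(3.1) Let $V$ have the basis $e_{\pm1},\dots,e_{\pm n}$, together with $e_0$ in type $B$. We equip it with the quadratic form
$$q(\xi)=\sum_{i=1}^n\xi_i\xi_{-i}+\xi_0^2,$$
the last term being omitted in type $D$. Let $(\ ,\ )$ be the bilinear form with $(\xi,\xi)=2q(\xi)$, and put $H=GSpin(V)$. Then $M_E$ is the quadric of isotropic lines $E\xi\subset V_E$.

Let $1\le m\le n$ in type $B$, and $1\le m\le n-1$ in type $D$. Let $\Lambda_m$ be the $k[t]$-lattice with basis
$$u_i=t^{-1}e_i\quad(1\le i\le m),\qquad u_i=e_i\quad(\mbox{all other } i).$$
It corresponds to the point $y_m=(\frac12,\dots,\frac12,0,\dots,0)$ with $m$ non-zero entries. The point $y_1$ is the midpoint of $v_0$ and $v_1$. In type $D$, the point $y_{n-1}$ is the midpoint of $v_{n-1}$ and $v_n$. In the remaining cases $y_m=v_m$.

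Suppose that $y_m$ lies in the closure of the facet of $x$. Then $\mathcal H_x$ acts on $\Lambda_m$. Put $z:=t-\pi$ and $\Lambda:=\Lambda_m\otimes_kO$. A point of $M$ gives a lattice $\Lambda'$ with $z\Lambda\subset\Lambda'\subset z^{-1}\Lambda$, because these inclusions are closed conditions and hold on $M_E$. We obtain a morphism
$$\varphi_m:M\to \mathrm{Grass}(\dim V,\ z^{-1}\Lambda/z\Lambda).$$
Let $U_m$ be the affine chart of the Grassmannian consisting of the graphs $\{v+z^{-1}Xv\}$, where $X$ is an endomorphism of $\oplus Ou_i$.

Let us compute $X$ at a point $E\xi$ of the quadric. At $t=\pi$ the lattice $\Lambda'$ is generated by $z^{-1}\xi$, $\xi^\perp$ and $zV$. We have $\xi=a+zc$ with
$$a=\sum_{1\le i\le m}\pi\xi_iu_i+\sum_{\mathrm{other}\ i}\xi_iu_i,\qquad c=\sum_{1\le i\le m}\xi_iu_i.$$
Put $\beta(v):=(\xi,v\vert_{t=\pi})$ and $S_m:=\sum_{i=1}^m\xi_i\xi_{-i}$. Then $\Lambda'/z\Lambda$ is spanned by $z^{-1}a+c$ and $\mathrm{Ker}\,\beta$, and $\beta(c)=S_m/\pi$. When $S_m\ne0$ this gives $Xv=\pi\beta(v)a/S_m$. In other words,
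\begin{equation}
X_{ij}=\frac{a_ib_j}{S_m},\qquad
a_i=\begin{cases}\pi\xi_i&1\le i\le m\\ \xi_i&\mbox{otherwise,}\end{cases}\qquad
b_j=\begin{cases}\xi_{-j}&1\le j\le m\\ 2\pi\xi_0&j=0\\ \pi\xi_{-j}&\mbox{otherwise.}\end{cases}
\end{equation}
For the stabilizer of a single lattice, Pappas and Zachos [PZa] describe the local model by matrices of rank one. We have to show that enough entries of $X$ remain independent modulo $\m^2$ when the level is refined.

(3.2) {\bf Lemma}. {\em Let $M$ be of Iwahori level. Then $\varphi_m(\tau)$ is the origin of $U_m$ for every $m$. Put $\xi_*:=\xi_0$ in type $B$ and $\xi_*:=\xi_{-n}$ in type $D$. For $1\le m\le n-1$, the functions}
\begin{equation}
\frac{\rho\sigma}{S_m},\qquad \rho\in\{\pi\xi_1,\xi_{-1},\dots,\xi_{-m}\},\quad \sigma\in\{\xi_{m+1},\dots,\xi_n,\xi_*\}
\end{equation}
{\em belong to $\m_\tau$ and are linearly independent modulo $\m_\tau^2$.}

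{\em Proof}. Put $\pi=s^2$. We define a $k((s))$-point of the quadric by
$$\xi_1=s^{-1},\qquad \xi_2=\dots=\xi_n=1,\qquad \xi_{-1}=\dots=\xi_{-(n-1)}=s,$$
together with $\xi_{-n}=-1-(n-2)s$ in type $D$. In type $B$ we take instead $\xi_{-n}=s$ and $\xi_0=\sqrt{-1-(n-1)s}$. Since $M$ is proper, this point extends to an arc $\mathrm{Spec}\,k[[s]]\to M$. Let $\tau'$ be its centre.

Along the arc every $S_m=1+(m-1)s$ is a unit, every $a_i$ has order $\ge0$, and every $b_j$ has order $\ge1$. By (1), the point $\varphi_m(\tau')$ is the origin of $U_m$. This means that the lattices attached to $\tau'$ are the $\Lambda_m$ themselves.

The barycentre of the points $y_m$ lies in the open alcove. Hence the common stabilizer of the $\Lambda_m$ in $Spin(V)(k((t)))$ is the Iwahori subgroup of this group. Moreover $Spin(V)(k((t)))$ is transitive on each connected component of the affine flag variety. It follows that the map $(\varphi_m)_m$ is injective on the $k$-points of the special fibre. Therefore $\tau'$ is fixed by the Iwahori subgroup, and $\tau'=\tau$.

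By (1), the functions (2) are entries of $X$, so they lie in $\m_\tau$. Each has order exactly $1$ along the arc, so none lies in $\m_\tau^2$. Finally, they are eigenfunctions of $T$ with pairwise distinct weights. Since $T$ fixes $\tau$, they are independent in $\m_\tau/\m_\tau^2$. Q.E.D.
\vspace{0.2cm}

(3.3) {\bf Proposition}. {\em Assume that $M$ is lci. In type $B_n$ the level is equivalent to $\{0\}$, $\{n\}$ or $\{0,n\}$. In type $D_n$ it is equivalent to $\{0\}$ or $\{0,n\}$.}

{\em Proof}. Suppose that the closed facet of $x$ contains $y_m$ for some $1\le m\le n-1$. The functions (2) are then regular and vanish at the worst point of $M$. They are independent modulo $\m_\tau^2$, because their pull-backs to the Iwahori model are. They form a matrix of rank one and of size $(m+1)\times(n-m+1)$. As $n\ge3$, it has a submatrix of size $2\times3$ or $3\times2$. This contradicts (2.3).

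In type $B_n$ we conclude that $J\subset\{0,1,n\}$ and that $J$ does not contain $\{0,1\}$. In type $D_n$ we conclude that $J\subset\{0,1,n-1,n\}$ and that $J$ contains neither $\{0,1\}$ nor $\{n-1,n\}$.

The map $x_1\mapsto1-x_1$ exchanges $v_0$ and $v_1$. In type $D$ the map $x_n\mapsto-x_n$ exchanges $v_{n-1}$ and $v_n$, and both of these vertices are coweights. This gives the stated list. Q.E.D.
\vspace{0.2cm}

(3.4) Conversely, consider type $B_n$ with $J=\{n\}$ (cf. [PZa]). As in (3.2), the map $\varphi_n$ is injective on the special fibre, and it is an immersion on the generic fibre. So it is finite and birational onto its image.

We have $S_n=-\xi_0^2$. By (1), the coordinate ring of $\varphi_n(M)\cap U_n$ is generated over $O$ by $w_i:=\pi\xi_i/\xi_0$ and $w_{-i}:=\xi_{-i}/\xi_0$ $(1\le i\le n)$. It is therefore
$$O[w_{\pm1},\dots,w_{\pm n}]/(\pi+\textstyle\sum w_iw_{-i}).$$
This ring is regular. Hence $\varphi_n$ is an isomorphism over it, and $M$ is lci by (1.3).
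\vspace{0.2cm}

{\bf 4}. The other simply laced cases now follow from (2.2). We use (3.3) in the following form.

(4.1) {\bf Lemma}. {\em Assume that $(\Phi,\mu)\cong(D_n,\omega_1)$ with $n\ge3$ and that $M$ is lci. Let $\alpha$ and $\beta$ be orthogonal roots with $\langle\alpha,\mu\rangle=\langle\beta,\mu\rangle=1$. Then $\alpha$ or $\beta$ belongs to $\Phi_x$.}

{\em Proof}. We have $\{\alpha,\beta\}=\{\e_1+\e_j,\e_1-\e_j\}$ for some $j$. By (3.3), after sign changes and a translation by a coweight, $x$ has the form $(a,\dots,a)$. Hence one of the two roots takes an integral value on $x$. Q.E.D.
\vspace{0.2cm}

(4.2) {\bf Proposition}. {\em Let $(\Phi,\mu)$ be $(A_{n-1},\omega_r)$ with $2\le r\le n-2$, or $(D_n,\omega_n)$ with $n\ge5$. If $M$ is lci, then the level is equivalent to $\{0\}$ or $\{0,1\}$.}

{\em Proof}. Write $x=(x_1,\dots,x_n)$. Call a pair $\{i,j\}$ {\em good} if $x_i-x_j\in\Z$ in type $A$, and if both $x_i\pm x_j\in\Z$ in type $D$. Otherwise call it {\em bad}. We claim that any two bad pairs meet.

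In type $A$ we take the subdiagram $\{\alpha_{r-1},\alpha_r,\alpha_{r+1}\}$, which gives $(D_3,\omega_1)$. We put $\alpha=\e_{r-1}-\e_{r+1}$ and $\beta=\e_r-\e_{r+2}$. In type $D$ we take $\{\alpha_{n-3},\dots,\alpha_n\}$, which gives $(D_4,\omega_1)$ by triality. We put $\alpha=\e_{n-3}+\e_{n-2}$ and $\beta=\e_{n-1}+\e_n$.

By (2.2) and (4.1), for every $w\in W$ one of $w\alpha$, $w\beta$ lies in $\Phi_x$. In type $A$ we obtain in this way all pairs $\e_i-\e_j$, $\e_l-\e_m$ with four distinct indices. In type $D$ we obtain all pairs $\e_i\pm\e_j$, $\e_l\pm\e_m$ with four distinct indices; the two signs are independent because $n\ge5$. This proves the claim.

It follows that either all bad pairs have a common index, or they are the three sides of a triangle, say on $\{1,2,3\}$. In the latter case $\{1,4\}$ and $\{2,4\}$ are good, and then so is $\{1,2\}$, which is absurd. We may thus assume that every pair in $\{2,\dots,n\}$ is good. After a translation by a coweight we have $x=(a,0,\dots,0)$ with $0\le a<1$. This point lies on the edge joining $v_0$ and $v_1$. Q.E.D.
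\vspace{0.2cm}

(4.3) {\bf Proposition}. {\em In types $E_6$ and $E_7$, the model $M$ is lci only at hyperspecial level.}

{\em Proof}. We may assume that $\mu=\omega_1$ for $E_6$, and we have $\mu=\omega_7$ for $E_7$. Removing $\alpha_6$ from $E_6$ gives $(D_5,\omega_1)$, and removing $\alpha_1$ from $E_7$ gives $(D_6,\omega_1)$.

The roots orthogonal to a given root form an irreducible system, of type $A_5$ or $D_6$ respectively. So $W$ is transitive on pairs of orthogonal roots. By (2.2) and (4.1), every such pair meets $\Phi_x$.

Suppose that $\Phi_x\ne\Phi$. Acting by $W$, we may assume that the highest root $\theta$ is not in $\Phi_x$. All simple roots but one are orthogonal to $\theta$ and hence lie in $\Phi_x$. The exception is $\gamma=\alpha_2$ for $E_6$ and $\gamma=\alpha_1$ for $E_7$. Since $\theta\notin\Phi_x$, we have $\gamma\notin\Phi_x$. Now consider the root
$$\alpha_2+\alpha_3+2\alpha_4+\alpha_5\quad(E_6),\qquad \alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5\quad(E_7).$$
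It contains $\gamma$ with coefficient $1$, so it is not in $\Phi_x$. But it is orthogonal to $\gamma$, a contradiction. Thus $\Phi_x=\Phi$, and $x$ is a coweight. Q.E.D.
\vspace{0.2cm}

{\bf 5}. It remains to treat $H=GSp_{2n}$ with $\mu=\omega_n$.

(5.1) Consider the $k[t^{\pm1}]$-module with $k$-basis $e_j$ $(j\in\Z)$ and $te_j=e_{j+2n}$. Define an alternating form $\psi$ by $\psi(e_j,e_{2n-1-j})=1$ for $0\le j<n$, all other pairs among $e_0,\dots,e_{2n-1}$ being orthogonal. Let $\Lambda_i$ be the span of the $e_j$ with $j\ge i$. Its dual lattice is $\Lambda_{-i}$. Put $\bar\Lambda_i:=\Lambda_i\otimes_{k[t]}O$, where $t\mapsto\pi$. This module has the basis $e_i,\dots,e_{i+2n-1}$.

Consider the $O$-scheme of families of rank $n$ subbundles
$$F_i\subset\bar\Lambda_i,\qquad i\in\pm J+2n\Z,$$
which are periodic, are compatible with the inclusions of lattices, and satisfy $F_{-i}=F_i^\perp$. The model $M$ is the closure of its generic fibre. By G\"ortz's theorem [G 2], the special fibre of this scheme is the reduced admissible locus. Hence the scheme coincides with $M$.

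At the worst point, $F_i$ is spanned by $e_{i+n},\dots,e_{i+2n-1}$. Near this point $F_i$ has a unique basis of the form
\begin{equation}
e_j+\sum_{l=i}^{i+n-1}c^{(i)}_{jl}e_l\qquad(i+n\le j<i+2n),
\end{equation}
and the $c^{(i)}_{jl}$ are regular functions vanishing at $\tau$. Below, $Y^\sharp$ denotes the adjugate of a $2\times2$ matrix $Y$.

(5.2) {\bf Lemma}. {\em $M$ is not lci when $n=2$ and $J=\{0,2\}$, nor when $n=4$ and $J=\{2\}$.}

{\em Proof}. In each case we regard $\pi$ as a variable and find that the chart (3) is the base change to $O$ of an affine cone $C$. Since taking closures commutes with flat base change, the completion of $M$ at $\tau$ is then the completion of $C$ at its vertex.

In the first case $F_0$ and $F_2$ are the graphs of $2\times2$ matrices $X$ and $X'$. Isotropy confines $X$ to a $3$-dimensional linear space. Where $\pi\ne0$, the only further condition is $XX'=\pi$, that is, $X'^\sharp=(\pi/\det X)X$. So $C$ is the variety of $2\times3$ matrices of rank at most one. It is not a complete intersection at the origin by (2.3).

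In the second case $F_2$ determines the whole family. We have an orthogonal decomposition
$$\bar\Lambda_2=\langle e_2,\dots,e_5\rangle\oplus\langle e_6,\dots,e_9\rangle.$$
The form $\psi$ is perfect on the first summand and is $\pi$ times a perfect form on the second. Thus, where $\pi\ne0$, the subspace $F_2$ is the graph of an arbitrary symplectic similitude with multiplier $-\pi$. So $C$ is the closure of $GSp_4$ in the space of $4\times4$ matrices.

This cone has codimension $5$. It lies in no hyperplane, because the standard representation is irreducible. Four pairs of columns of a similitude are orthogonal, and so are four pairs of rows. This gives eight quadrics vanishing on $C$. They have distinct weights for the left and right torus actions, so they are independent. The ideal of $C$ at the origin therefore needs more than $5$ generators. Q.E.D.
\vspace{0.2cm}

(5.3) {\bf Lemma}. {\em $M$ is not lci when $n=3$ and $J\supset\{1,2\}$.}

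{\em Proof}. Put $A:=\langle e_2,e_3\rangle$ and $B:=\langle e_5,e_6\rangle$, and let $[\ ,\ ]$ be the determinant in these bases. Then $\psi=[\ ,\ ]$ on $A$ and $\psi=-\pi[\ ,\ ]$ on $B$. By (3), the bundle $F_1$ is spanned by vectors
$$e_4+be_1+\alpha,\qquad \beta+Y\beta+\lambda(\beta)e_1\quad(\beta\in B),$$
where $\alpha\in A$, $Y:B\to A$ and $\lambda\in B^*$. Its isotropy means that
$$\lambda(\beta)=[\alpha,Y\beta]=[Y^\sharp\alpha,\beta],\qquad \det Y=\pi.$$
The basis (3) of $F_2$ can be written modulo $A$ as
$$e_7+b'e_4,\qquad \beta-[\gamma,\beta]e_4\quad(\beta\in B),$$
with $\gamma\in B$. On the generic fibre we have $F_1=F_2$ and $e_7=\pi e_1$. Comparing the two bases, we get $bb'=\pi$ and $b[\gamma,\beta]=\lambda(\beta)$. As $M$ is integral, it follows that
$$Q':=b\gamma-Y^\sharp\alpha=0,\qquad Q'':=b'\alpha-Y\gamma=0$$
near $\tau$. The four components of $Q'$ and $Q''$ are quadratic forms in $b,b',\alpha,\gamma,Y$. They satisfy the polynomial identity
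\begin{equation}
[\gamma,Q']+[\alpha,Q'']=0.
\end{equation}

We next construct tangent vectors at $\tau$. Let $N$ be a $k[t^{\pm1}]$-linear operator, skew with respect to $\psi$, of the form
$$Ne_j=\sum_{j-3\le l<j}\nu_{jl}e_l.$$
The conditions on the constants $\nu_{jl}\in k$ are periodicity modulo $6$ and relations $\nu_{jl}=\pm\nu_{5-l,5-j}$. The latter are vacuous when $j+l\equiv5 \pmod 6$. Over $k[\delta]/(\delta^2)$ we have
$$t\Lambda_i\subset(1+\delta N)\Lambda_{i+3}\subset\Lambda_i.$$
Hence the family $F_i:=(1+\delta N)\Lambda_{i+3}/t\Lambda_i$ is a tangent vector to $M$ at $\tau$, by (5.1). The derivative of $c^{(i)}_{jl}$ along it is $\nu_{jl}$, which we take to be $0$ if $j-l>3$.

Up to sign and order, the functions $b$, $b'$ and the components of $\alpha$, $\gamma$ correspond to the index pairs
$$(4,1),\quad(7,4),\quad(4,2),\quad(4,3),\quad(5,4),\quad(6,4).$$
Skewness does not constrain the first two. It links the other four to $(3,1)$, $(2,1)$, $(7,6)$ and $(7,5)$. The entries of $Y$ correspond to $(5,2)$, $(5,3)$, $(6,2)$ and $(6,3)$, none of which occurs among these pairs.

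So there are tangent vectors along which the derivatives of $b,b',\alpha,\gamma$ are arbitrary and the derivative of $Y$ is zero. On them our four quadrics become $b\gamma_1$, $b\gamma_2$, $b'\alpha_1$, $b'\alpha_2$, which are independent. Moreover the coefficients in (4) are non-zero on them. We conclude by (2.3). Q.E.D.
\vspace{0.2cm}

(5.4) {\bf Proposition}. {\em If $M$ is lci, then either the level is equivalent to a subset of $\{0,1\}$, or $n=2$ and $J=\{0,1,2\}$.}

{\em Proof}. We may assume that $\frac12\ge x_1\ge\dots\ge x_n\ge0$. Putting $x_0:=\frac12$ and $x_{n+1}:=0$, we have $J=\{i;\ x_i>x_{i+1}\}$. The map $x_i\mapsto\frac12-x_{n+1-i}$ is an equivalence which replaces $J$ by $n-J$. For $n=2$ the assertion is thus contained in (5.2).

Let $n\ge3$. By (2.2), any $m\ge2$ of the coordinates of $x$ define an lci model of type $C_m$. Hence (5.2) and (5.3) give three restrictions:

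(a) A value which occurs twice among the $x_i$ is $0$ or $\frac12$.

(b) The values $0$ and $\frac12$ do not both occur twice.

(c) The $x_i$ take at most two distinct values.

\noindent
By (c) some value is repeated. By (a) and the symmetry above, we may assume that this value is $0$. By (a), (b) and (c), at most one coordinate is then non-zero. This means that $J\subset\{0,1\}$. Q.E.D.
\vspace{0.2cm}

(5.5) Conversely, let $J=\{1\}$. The bundle $F_1$ determines the family. Write $c_{jl}:=c^{(1)}_{jl}$, and consider the isotropy equation for the two vectors (3) with indices $j<j'$.

If $j\le2n-2$, this equation expresses $c_{j',2n-1-j}$ in terms of a $2\times2$ minor from the columns $n-1,n$ and, when $j'\le 2n-2$, of $c_{j,2n-1-j'}$. These equations merely eliminate variables. The remaining pair is $(j,j')=(2n-1,2n)$, and it gives
$$c_{2n-1,n-1}\,c_{2n,n}-c_{2n-1,n}\,c_{2n,n-1}=\pi.$$
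This hypersurface is integral and flat over $O$, so it is the chart of $M$ at $\tau$. Hence $M$ is lci.

Finally let $n=2$ and $J=\{0,1,2\}$. By de Jong [dJ], the completed local ring of the special fibre at the worst point is
$$k[[x,y,a,b,c]]/(xy,\ ax+by+abc).$$
It has dimension $3$, so it is a complete intersection.
\vspace{0.2cm}

{\bf 6}. {\em Proof of Main Theorem}. Up to isomorphism, the pairs $(\Phi,\mu)$ are $(A_{n-1},\omega_r)$, $(B_n,\omega_1)$ with $n\ge3$, $(C_n,\omega_n)$ with $n\ge2$, $(D_n,\omega_1)$ with $n\ge4$, $(D_n,\omega_n)$ with $n\ge5$, $(E_6,\omega_1)$ and $(E_7,\omega_7)$. For $(A_{n-1},\omega_1)\cong(A_{n-1},\omega_{n-1})$ every level appears in the list. For the other pairs, an lci model appears in the list by (3.3), (4.2), (4.3) and (5.4).

Conversely, the models in (i) and (ii) are smooth or semi-stable, hence lci. Those in (iii) are lci by (3.4) and (5.5). Q.E.D.
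\vspace{0.2cm}

{\bf 7}. {\bf Remarks}

(1) Let $G$ be any group which splits over an unramified extension. The admissible locus is the product of the admissible loci of the absolutely simple factors of $G_{ad}$. Hence the local model is lci if and only if every factor on which $\mu$ is non-trivial occurs in Main Theorem.
\vspace{0.2cm}

(2) At Iwahori level, the only lci models for an absolutely simple group are Drinfeld's model $(A_{n-1},\omega_1)$ and the model for $GSp_4$. The latter is also the only model in Main Theorem whose special fibre is not locally a hypersurface.
\vspace{0.2cm}

(3) Suppose that an integral model of a Shimura variety is \'etale locally described by the local model, as in [KP]. Then it is lci in the cases listed. If the worst point is attained, that is, if the minimal Kottwitz--Rapoport stratum is non-empty, then (1.3) shows that it is lci in no other case.
\vspace{0.2cm}

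(4) We have not treated $p=2$, or groups which split only over a ramified extension. The list is longer for ramified groups, since some of them have smooth local models at non-hyperspecial levels ([HPR, Theorem 1.2]).

\begin{center}
{\bf References}
\end{center}

[CN] Chai, C.-L., Norman, P.: Bad reduction of the Siegel moduli scheme of genus two with $\Gamma_0(p)$-level structure, Amer. J. Math. {\bf 112} (1990), 1003--1071

[dJ] de Jong, A. J.: The moduli spaces of principally polarized abelian varieties with $\Gamma_0(p)$-level structure, J. Algebraic Geom. {\bf 2} (1993), 667--688

[G 1] G\"ortz, U.: On the flatness of models of certain Shimura varieties of PEL-type, Math. Ann. {\bf 321} (2001), 689--727

[G 2] G\"ortz, U.: On the flatness of local models for the symplectic group, Adv. Math. {\bf 176} (2003), 89--115

[HR 1] Haines, T., Richarz, T.: Normality and Cohen--Macaulayness of parahoric local models, J. Eur. Math. Soc. {\bf 25} (2023), 703--729

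[HR 2] Haines, T., Richarz, T.: The test function conjecture for parahoric local models, J. Amer. Math. Soc. {\bf 34} (2021), 135--218

[He] He, X.: Normality and Cohen--Macaulayness of local models of Shimura varieties, Duke Math. J. {\bf 162} (2013), 2509--2523

[HPR] He, X., Pappas, G., Rapoport, M.: Good and semi-stable reductions of Shimura varieties, J. \'Ec. polytech. Math. {\bf 7} (2020), 497--571

[KP] Kisin, M., Pappas, G.: Integral models of Shimura varieties with parahoric level structure, Publ. Math. IH\'ES {\bf 128} (2018), 121--218

[PZa] Pappas, G., Zachos, I.: Regular integral models for Shimura varieties of orthogonal type, Compositio Math. {\bf 158} (2022), 831--867

[PZh] Pappas, G., Zhu, X.: Local models of Shimura varieties and a conjecture of Kottwitz, Invent. Math. {\bf 194} (2013), 147--254

[Pe] Peng, S.: On the Gorenstein property of local models for $\mathrm{GL}_n$, arXiv: 2611.34580

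[Zh] Zhu, X.: On the coherence conjecture of Pappas and Rapoport, Ann. Math. {\bf 180} (2014), 1--85

\end{document}
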